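\documentclass[12pt,twoside]{amsart}
\usepackage{times,amssymb,hyperref,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Sph}{\mathbb{S}}

\begin{document}
\title[Interpolation and sampling on the sphere]{Improved separation and mesh norm conditions for interpolation and sampling on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the optimal constant $\theta_d$ in the separation condition for interpolation by spherical harmonics on $\Sph^d$ is the optimal constant in Ingham's inequality for the Euclidean ball. For every $d\ge2$ it is smaller than the known bound $2j_{d/2-1}$. We prove that $\sqrt2\,\pi\le\theta_2<9/2$ and $\theta_d\le(2/\pi+o(1))d$, where the known bounds were $4.809\ldots$ and $(1+o(1))d$. For $d\ge 2$ we also extend the mesh norm condition for Marcinkiewicz-Zygmund arrays to its critical value.
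\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be the surface measure of $\Sph^d\subset\R^{d+1}$, let $\|\cdot\|_p$ be the norm of $L^p(\sigma)$, and let $d(u,v)$ be the geodesic distance. The spherical harmonics of degree at most $L$ span a space $\Pi_L$ of dimension $\pi_L\simeq L^d$. It consists of the restrictions to $\Sph^d$ of the polynomials of degree at most $L$.

An array $\Z=\{\Z(L)\}_{L\ge1}$ is a sequence of finite sets $\Z(L)=\{z_{Lj}\}_{j=1}^{m_L}\subset\Sph^d$. For data $c=(c_j)$ on $\Z(L)$ put
\[
\|c\|_{p,L}=\Big(\frac1{\pi_L}\sum_j|c_j|^p\Big)^{1/p}\quad(1\le p<\infty),\qquad \|c\|_{\infty,L}=\max_j|c_j|.
\]

\begin{definition}
The array $\Z$ is $L^p$-Marcinkiewicz-Zygmund ($L^p$-MZ) if there is $C$ such that, for all large $L$ and all $Q\in\Pi_L$,
\[
C^{-1}\|Q\|_p\le\|(Q(z_{Lj}))_j\|_{p,L}\le C\|Q\|_p.
\]
\end{definition}

\begin{definition}
The array $\Z$ is $L^p$-interpolating if there is $C$ such that, for all large $L$ and all data $c$, some $Q\in\Pi_L$ satisfies $Q(z_{Lj})=c_j$ for every $j$ and $\|Q\|_p\le C\|c\|_{p,L}$.
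\end{definition}

We disregard finitely many degrees, since in a fixed degree both properties reduce to a rank condition.

\begin{definition}
The separation radius $\delta(X)$ of $X\subset\Sph^d$ is the least distance between two of its points. Its mesh norm is $\rho(X)=\sup_{u\in\Sph^d}d(u,X)$.
\end{definition}

Write $j_\nu$ for the first positive zero of the Bessel function $J_\nu$. Marzo and Pridhnani \cite{MP13} proved that, for every $p$, an array is $L^p$-interpolating if
\begin{equation}\label{old}
\delta(\Z(L))>\theta/L\quad\text{with}\quad\theta>2j_{d/2-1}.
\end{equation}
They also proved that an array with $\delta(\Z(L))\gtrsim 1/L$ is $L^p$-MZ if $L\rho(\Z(L))$ stays below $\pi/2$. The first result is modelled on Ingham's inequality \cite{Ing36}. Let $B$ be the closed unit ball of $\R^d$, and call a set $\theta$-separated if its points are at mutual distances at least $\theta$.

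\begin{definition}
The Ingham constant $\theta_d$ is the infimum of the numbers $\theta$ for which there is $A>0$ such that
\begin{equation}\label{ingham}
\int_B\Big|\sum_{\lambda\in\Lambda}c_\lambda e^{i\la\lambda,\xi\ra}\Big|^2d\xi\ge A\sum_{\lambda\in\Lambda}|c_\lambda|^2
\end{equation}
for all finite $\theta$-separated sets $\Lambda\subset\R^d$ and all complex coefficients.
\end{definition}

By scaling, \eqref{ingham} holds on $RB$ for $r$-separated sets if $rR>\theta_d$. Conversely, if it holds on $RB$ for these sets, then $rR\ge\theta_d$.

\subsection{Main results}

The first theorem identifies the best constant in \eqref{old}, and the second estimates it.

\begin{theorem}\label{transfer}
If $\liminf_{L\to\infty}L\,\delta(\Z(L))>\theta_d$, then $\Z$ is $L^p$-interpolating for all $1\le p\le\infty$. For every $\theta<\theta_d$ there is an array with $\delta(\Z(L))>\theta/L$ for large $L$ which is not $L^p$-interpolating for any $p$.
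\end{theorem}

\begin{theorem}\label{size}
The Ingham constant satisfies:
\begin{enumerate}
\item[(a)] $\theta_d<2j_{d/2-1}$ for every $d\ge2$;
\item[(b)] $\sqrt2\,\pi\le\theta_2<9/2$;
\item[(c)] $d/e\le\theta_d\le(2/\pi+o(1))\,d$ as $d\to\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{sampling}
Given $d\ge2$ and $\epsilon>0$, there is $\kappa>0$ such that every array with
\[
\delta(\Z(L))\ge\frac\epsilon L,\qquad\rho(\Z(L))\le\frac{\pi/2+\kappa}L
\]
for large $L$ is $L^p$-MZ for all $1\le p\le\infty$. Necessarily $\kappa<\epsilon$, and for $d=1$ the statement fails even with $\kappa=0$.
\end{theorem}

Ingham proved that $\theta_1=\pi$. The bound $\theta_d\le2j_{d/2-1}$ is due to Baiocchi, Komornik and Loreti \cite{BKL99}, see also \cite{KL05,OU12}, and to our knowledge it had not been improved in any dimension. It is the limit of the method of band-limited minorants \cite{Gon18}, and for $d=2$ it reappears as the upper bound for the diffraction limit in \cite{CM20}. Since
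\[
\sqrt2\,\pi=4.442\ldots,\qquad 2j_0=4.809\ldots,\qquad 2j_{d/2-1}=(1+o(1))d,
\]
part (b) determines the optimal constant on $\Sph^2$ within $1.3\%$, and part (c) lowers the leading term by the factor $2/\pi$. For example, take about $(kL)^2$ points on $\Sph^2$ with the hexagonal separation $(8\pi/\sqrt3)^{1/2}/(kL)$. Condition \eqref{old} gives interpolation for $k<0.792$, and Theorem \ref{size} gives it for $k\le0.846$.

The lower bounds in Theorem \ref{size} come from a standard observation. If a lattice has minimal distance $\ell$ and its dual has covering radius $\mu$, then
\begin{equation}\label{lattice}
2\pi\ell\mu\le\theta_d.
\end{equation}
Hence (c) gives $\ell\mu\le(\pi^{-2}+o(1))d$ for all lattices, where $\pi^{-2}=0.1013\ldots$ This improves the constant $0.1275$ obtained by Aggarwal and Stephens-Davidowitz \cite{AS19} in Banaszczyk's transference theorem \cite{Ban93}.

The value $\pi/2$ in Theorem \ref{sampling} goes back to Beurling \cite{Beu89}. His theorem fails for general $\pi/2$-nets in $\R^d$, see \cite{OU11}. The new point is that separation excludes the extremal examples when $d\ge2$.

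We do not determine $\theta_d$ for any $d\ge2$. We expect that $\theta_2=\sqrt2\,\pi$, but we have not proved it. In high dimensions, Proposition \ref{barrier} shows that $2/\pi$ is the exact limit of our method.

\subsection{Outline of the paper}

Section 2 contains the proof of Theorem \ref{transfer}. Section 3 gives the lower bounds and parts (a) and (b) of Theorem \ref{size}. There we let the supports of Ingham's test functions overlap, and in the plane we control the overlaps on a Delaunay triangulation.

In Section 4 we combine Ingham's argument with the linear programming method of Cohn and Elkies \cite{CE03}. The deformation of the Gaussian used there, its saddle point analysis and the mass estimate in Proposition \ref{barrier} are adapted from OpenAI's determination of the Cohn-Elkies exponent \cite[Chapter 1]{Ope26}. We need more than a packing bound, namely a pointwise comparison between a function and its Fourier transform, and we obtain it by inserting two poles. Section 5 contains the proof of Theorem \ref{sampling}.

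The symbols $\lesssim$, $\simeq$ and $O(\cdot)$ hide constants independent of the degree and of the point set. We write $\widehat f(\xi)=(2\pi)^{-d/2}\int f(x)e^{-i\la x,\xi\ra}dx$.

\section{Sharp condition for interpolation}

We use two tools. The first is a peak polynomial, which allows us to change the exponent $p$, as in \cite{Mar07}. Given $\eta>0$ and $L$ large, put $m=\lfloor\eta L/(d+2)\rfloor$ and
\[
W_u(v)=\Big(\frac{\sin(mt/2)}{m\sin(t/2)}\Big)^{2d+4},\qquad t=d(u,v).
\]
This is a polynomial in $\la u,v\ra$ of degree at most $\eta L$, and
\begin{equation}\label{peak}
W_u(u)=1,\qquad 0\le W_u\le1,\qquad W_u(v)\lesssim(1+Ld(u,v))^{-d-3}.
\end{equation}

The second is the exponential map $\exp_z:\R^d\to\Sph^d$ at a point $z$. It is $1$-Lipschitz, and $L\,d(\exp_z(x/L),\exp_z(x'/L))\to|x-x'|$ locally uniformly as $L\to\infty$. Let $\mathcal B$ be the space of bounded functions on $\R^d$ with spectrum in $B$. By \cite[Proposition 3.1]{MP13}, if $Q\in\Pi_L$ then $\widetilde Q(x)=Q(\exp_z(x/L))$ belongs to $\mathcal B$.

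\begin{proof}[Proof of Theorem \ref{transfer}]
Choose $\theta$ and $\eta>0$ with $(1-\eta)\theta>\theta_d$ and $L\delta(\Z(L))\ge\theta$ for large $L$. We omit $L$ from the notation for the points. Fix $j$ and write $z_k=\exp_{z_j}(x_k/L)$ with $|x_k|=Ld(z_j,z_k)$. The points $x_k$ are $\theta$-separated. By \eqref{ingham} and duality there is $g\in L^2((1-\eta)B)$ with
\[
\|g\|_2\lesssim1,\qquad\int g(\xi)e^{i\la x_k,\xi\ra}d\xi=\delta_{jk}.
\]
Regard $\omega=\xi/|\xi|$ as a unit vector of $\R^{d+1}$ orthogonal to $z_j$, and define
\[
q_j(u)=\int g(\xi)\big(\la u,z_j\ra+i\la u,\omega\ra\big)^{\lfloor L|\xi|\rfloor}d\xi.
\]
This polynomial has degree at most $(1-\eta)L$. The expression in parentheses has modulus at most $1$ on the sphere, and at $u=\exp_{z_j}(x/L)$ it equals $e^{i\la x,\omega\ra/L}+O(|x|^2/L^2)$. Therefore
\[
\|q_j\|_\infty\lesssim1,\qquad|q_j(z_k)-\delta_{jk}|\lesssim(1+|x_k|)^2/L.
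\]
By \eqref{peak}, the polynomials $P_j=q_jW_{z_j}\in\Pi_L$ satisfy
\[
|P_j(u)|\lesssim(1+Ld(u,z_j))^{-d-1},\qquad|P_j(z_k)-\delta_{jk}|\lesssim L^{-1}(1+Ld(z_j,z_k))^{-d-1}.
\]
The separation gives $\sup_u\sum_j(1+Ld(u,z_j))^{-d-1}\lesssim1$. By Schur's test, the matrix $(P_j(z_k))$ differs from the identity by $O(1/L)$ in the operator norm of every $\ell^p$. So for large $L$ any data $c$ are interpolated by some $Q=\sum a_jP_j$ with $\|a\|_{p,L}\le2\|c\|_{p,L}$. Since $\sum_j|P_j|\lesssim1$ and $\|P_j\|_1\lesssim L^{-d}$, H\"older's inequality gives $\|Q\|_p\lesssim\|a\|_{p,L}$.

Now let $\theta<\theta_d$. Choose $\theta'>\theta$ and $\eta>0$ with $(1+\eta)\theta'<\theta_d$. There are finite $\theta'$-separated sets $\Lambda_k$ whose best constants in \eqref{ingham} on $(1+\eta)B$ tend to zero. Fix $z$ and put $\Z(L)=\exp_z(\Lambda_k/L)$ for $L_k\le L<L_{k+1}$. If $L_k$ grows fast enough, then $\delta(\Z(L))>\theta/L$.

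Suppose that $\Z$ is $L^p$-interpolating. By Nikolskii's inequality $\|Q\|_\infty\lesssim L^{d/p}\|Q\|_p$, for large $k$ there are uniformly bounded functions $\widetilde Q_\lambda\in\mathcal B$ with $\widetilde Q_\lambda(\lambda')=\delta_{\lambda\lambda'}$ on $\Lambda_k$. Let $\chi$ be a Schwartz function with spectrum in $\eta B$ and $\chi(0)=1$. The function $f=\sum\overline{c_\lambda}\,\widetilde Q_\lambda\,\chi(\cdot-\lambda)$ has spectrum in $(1+\eta)B$, it satisfies $f(\lambda)=\overline{c_\lambda}$, and $\|f\|_2\lesssim\|c\|_{\ell^2}$. By Fourier inversion,
\[
\|c\|_{\ell^2}^2=\sum c_\lambda f(\lambda)\lesssim\|c\|_{\ell^2}\Big\|\sum c_\lambda e^{i\la\lambda,\cdot\ra}\Big\|_{L^2((1+\eta)B)}
\]
uniformly in $k$. This contradicts the choice of $\Lambda_k$.
\end{proof}

\section{The constant in fixed dimension}

The planar estimate depends on the following property of triangles.

\begin{lemma}\label{triangle}
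Let $w:[1,\infty)\to[0,1]$ be nonincreasing and zero on $[4/3,\infty)$. Consider a triangle with vertices $v_i$, angles $\pi x_i$, sides at least $1$ and circumradius at most $1$. Then the symmetric matrix with diagonal entries $3\sqrt2\,x_i$ and off-diagonal entries $w(|v_i-v_k|)$ is positive semidefinite.
\end{lemma}

We postpone its proof to the end of the section.

\begin{proof}[Proof of Theorem \ref{size}, except the upper bound in (c)]
We begin with \eqref{lattice}. Let $\Lambda$ be the lattice and $R<2\pi\mu$. The translates of $RB$ by $2\pi\Lambda^*$ miss an open set, so some nonzero $2\pi\Lambda^*$-periodic function, locally in $L^2$, vanishes on $RB$. The partial sums of its Fourier series show that \eqref{ingham} fails on $RB$ for subsets of $\Lambda$. This proves \eqref{lattice}.

The lattice $\mathbb Z^2$ gives $\theta_2\ge\sqrt2\,\pi$. By the Minkowski-Hlawka theorem, some lattice of covolume $1$ has $\ell\ge|B|^{-1/d}$, and comparing volumes gives $\mu\ge|B|^{-1/d}$. Hence $\theta_d\ge2\Gamma(d/2+1)^{2/d}\ge d/e$.

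For the upper bounds, let $f$ be a Lipschitz function supported in $B$ and put $u=\sum c_\lambda f(\cdot-\lambda)$. Plancherel's theorem gives
\[
R^2\|u\|_2^2-\|\nabla u\|_2^2\le R^2\|\widehat f\|_\infty^2\int_{RB}\Big|\sum c_\lambda e^{i\la\lambda,\xi\ra}\Big|^2d\xi.
\]
Thus $\theta_d\le rR$ as soon as
\begin{equation}\label{energy}
R^2\|u\|_2^2-\|\nabla u\|_2^2\gtrsim\sum|c_\lambda|^2
\end{equation}
for all finite $r$-separated sets.

(a) Let $f$ be the first Dirichlet eigenfunction of $B$, with $\|f\|_2=1$ and extended by zero. Its eigenvalue is $j^2$, where $j=j_{d/2-1}$. Take $r=2-\epsilon$ with $\epsilon$ small. Each ball $\lambda+B$ meets a bounded number of the others, and each intersection has volume $O(\epsilon^{(d+1)/2})$. So for $R\le j+1$ the left side of \eqref{energy} is at least
\[
\big(R^2-j^2-C\epsilon^{(d+1)/2}\big)\sum|c_\lambda|^2.
\]
Choosing $R^2=j^2+2C\epsilon^{(d+1)/2}$ we obtain $\theta_d\le2j-j\epsilon+O(\epsilon^{(d+1)/2})$. For $d\ge2$ and small $\epsilon$ this is less than $2j$.

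(b) Take $r=3/2$, $R=3$ and $f(x)=\varphi(1-|x|^2)$ on $B$, where $\varphi(m)=m^2+m^3$. This function is $C^1$ in the plane, and on $B$
\[
(9+\Delta)f=\psi(1-|x|^2),\qquad\psi(m)=8+8m-27m^2+9m^3.
\]
The left side of \eqref{energy} equals $\sum_{\lambda,\lambda'}c_\lambda\overline{c_{\lambda'}}F(|\lambda-\lambda'|)$, where
\[
F(s)=\int_B\psi(1-|x|^2)f(x-se_1)\,dx.
\]
Clearly $F(s)=0$ for $s\ge2$. The polynomial $\psi$ is concave on $[0,3/4]$ and positive at both ends. For $s\ge3/2$ only the points with $|x|\ge1/2$ contribute to $F(s)$. At these points $\psi(1-|x|^2)>0$, and $f(x-se_1)$ is nonnegative and nonincreasing in $s$. So $F$ is nonnegative and nonincreasing on $[3/2,\infty)$.

We need two values of $F$. The first is
\[
F(0)=\pi\int_0^1\varphi\psi\,dm=\frac{121\pi}{105}>3.62.
\]
For the second, fold the lens $B\cap(B+\frac32e_1)$ along the line $x_1=3/4$. With $m=1-|x|^2$ and $m'=m+3x_1-9/4$, we are left with the integral of a polynomial over a circular segment:
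\begin{align*}
F(3/2)&=\int_{3/4}^1\int_{-\sqrt{1-x_1^2}}^{\sqrt{1-x_1^2}}\big(\psi(m)\varphi(m')+\varphi(m)\psi(m')\big)\,dx_2\,dx_1\\
&=\frac{4916692523}{91750400}\sqrt7-\frac{2620757}{13440}\arccos\frac34=0.8488\ldots
\end{align*}
In particular
\begin{equation}\label{margin}
F(0)-3\sqrt2\,F(3/2)>0.01.
\end{equation}

Enlarge $\Lambda$ to a maximal $3/2$-separated subset of the plane, put $c_\lambda=0$ at the new points, and take a Delaunay triangulation. By maximality all circumradii are at most $3/2$. Any two points at distance less than $2$ are joined by an edge. Indeed, every point of the closed disc having them as a diameter is within $\sqrt2<3/2$ of one of them, so this disc contains no third point of the set.

Rescale the triangles by $2/3$, apply Lemma \ref{triangle} with $w(s)=F(3s/2)/F(3/2)$, and add the resulting inequalities. The angles at each vertex add up to $2\pi$, and each edge lies in two triangles. Hence
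\[
3\sqrt2\,F(3/2)\sum_\lambda|c_\lambda|^2+\sum_{\lambda\ne\lambda'}c_\lambda\overline{c_{\lambda'}}F(|\lambda-\lambda'|)\ge0.
\]
Together with \eqref{margin}, this gives \eqref{energy}. Since $\|u\|_2^2\lesssim\sum|c_\lambda|^2$, it remains true for some $R<3$. Therefore $\theta_2<9/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{triangle}]
Order the angles $\alpha_i=\pi x_i$ so that $\alpha_1\ge\alpha_2\ge\alpha_3$. The opposite sides satisfy $\ell_1\ge\ell_2\ge\ell_3\ge1$, and the bound on the circumradius gives $x_3\ge1/6$. For $0\le k\le3$, let $M_k$ have the given diagonal, entries $1$ for the $k$ shortest sides, and entries $0$ for the other sides. With $w_i=w(\ell_i)$, our matrix is
\[
(1-w_3)M_0+(w_3-w_2)M_1+(w_2-w_1)M_2+w_1M_3.
\]
The coefficients are nonnegative. So it suffices to show that $M_k$ is positive semidefinite when the $k$ shortest sides are less than $4/3$. This is clear for $M_0$. For $M_1$ it amounts to $18x_1x_2\ge1$, which holds because $x_1\ge1/3$ and $x_2\ge1/6$.

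For $M_2$ we need
\begin{equation}\label{two}
\frac1{x_1x_2}+\frac1{x_1x_3}\le18.
\end{equation}
We claim that $\alpha_2\le\frac85\alpha_3$. Otherwise $\pi\ge2\alpha_2+\alpha_3$ gives $\alpha_3<5\pi/21$. Since $\alpha_2\le\pi/2$ and $\sin(8t/5)/\sin t$ decreases on $(0,\pi/2)$, we would get
\[
\frac{\ell_2}{\ell_3}=\frac{\sin\alpha_2}{\sin\alpha_3}>\frac{\sin(8\pi/21)}{\sin(5\pi/21)}=1.36\ldots>\frac43,
\]
which is impossible. Consequently $(x_1,x_2,x_3)$ lies in the quadrilateral with vertices
\[
\big(\tfrac23,\tfrac16,\tfrac16\big),\quad\big(\tfrac13,\tfrac13,\tfrac13\big),\quad\big(\tfrac8{21},\tfrac8{21},\tfrac5{21}\big),\quad\big(\tfrac{17}{30},\tfrac4{15},\tfrac16\big).
\]
The left side of \eqref{two} is convex, and its values at these points are $18$, $18$, $5733/320$ and $585/34$. This proves \eqref{two}.

For $M_3$ all sides lie in $[1,4/3)$, so the triangle is acute and
\[
\sin\alpha_3\ge\tfrac34\sin\alpha_1\ge\tfrac34\cos(\alpha_3/2).
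\]
Thus $\sin(\alpha_3/2)\ge3/8$ and $\alpha_3\ge3/4$. The diagonal entries are then at least $9\sqrt2/(4\pi)>1$, so $M_3$ dominates the matrix with all entries equal to $1$.
\end{proof}

\section{The constant in high dimension}

In this section $n=d/2$ and $y=|x|^2/2$. We call a function on $\R^d$ regular if it is real, radial, continuous and integrable, with integrable Fourier transform. The case $G=0$ of the next lemma is Ingham's method. The role of $G$ is to control the terms which that method requires to vanish.

\begin{lemma}\label{criterion}
Let $F$ and $G$ be regular. Suppose that $F(0)>G(0)$, that $\widehat G\ge0$, and that
\[
|F(x)|\le-G(x)\quad\text{for }|x|\ge r,\qquad\widehat F(\xi)\le0\quad\text{for }|\xi|\ge R.
\]
Then $\theta_d\le rR$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be finite and $r$-separated. Since $G$ is positive definite,
\[
\sum_{\lambda\ne\lambda'}|c_\lambda c_{\lambda'}F(\lambda-\lambda')|\le-\sum_{\lambda\ne\lambda'}|c_\lambda||c_{\lambda'}|G(\lambda-\lambda')\le G(0)\sum|c_\lambda|^2.
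\]
Therefore
\[
(F(0)-G(0))\sum|c_\lambda|^2\le\sum_{\lambda,\lambda'}c_\lambda\overline{c_{\lambda'}}F(\lambda-\lambda')\le\frac{\|\widehat F\|_\infty}{(2\pi)^n}\int_{RB}\Big|\sum c_\lambda e^{i\la\lambda,\xi\ra}\Big|^2d\xi.\qedhere
\]
\end{proof}

Both functions will be obtained from the following one.

\begin{lemma}\label{function}
Fix $0<\eta<1/10$. For all large $d$ there are a regular function $g$ and numbers $M,r>0$ such that
\begin{enumerate}
\item $\widehat g\ge0$, $\widehat g(0)>1/3$ and $g(0)<1/\eta$;
\item $g(x)\le-\frac\eta4M|x|^{-(1+\eta)d}$ and $\widehat g(x)\le M|x|^{-(1+\eta)d}$ for $|x|\ge r$;
\item $r^2=c(\eta)d$, where $c(\eta)\to2/\pi$ as $\eta\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem \ref{size}(c)]
Put $t=(12/\eta^2)^{1/d}$, $G=g$ and $F(x)=\frac3\eta\widehat g(tx)$. Then $F(0)>G(0)$, and for $|x|\ge r$
\[
0\le F(x)\le\tfrac3\eta t^{-d}M|x|^{-(1+\eta)d}\le-G(x).
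\]
Also $\widehat F(\xi)=\frac3\eta t^{-d}g(\xi/t)\le0$ for $|\xi|\ge tr$. Lemma \ref{criterion} gives $\theta_d\le t\,c(\eta)d$. Let $d\to\infty$ and then $\eta\to0$.
\end{proof}

We now set up the construction. For $m>0$ let
\[
D_m(t)=\int_0^\infty(1-\cos ts)e^{-ms}\frac{ds}{s^2}=\int_0^{|t|}\arctan\frac vm\,dv=\frac12\int_m^\infty\log\Big(1+\frac{t^2}{v^2}\Big)dv.
\]
The three expressions vanish at $t=0$ and have the same derivative. Note that $D_{nm}(nt)=nD_m(t)$ and
\[
\tfrac\pi8\min(t^2/m,|t|)\le D_m(t)\le\tfrac\pi2|t|.
\]
We have $|\Gamma(m+it)/\Gamma(m)|^2=\prod_{k\ge0}(1+t^2/(m+k)^2)^{-1}$. Comparing the logarithm of this product with the last integral gives
\begin{equation}\label{gamma}
(1+t^2/m^2)^{-1/2}e^{-D_m(t)}\le\frac{|\Gamma(m+it)|}{\Gamma(m)}\le e^{-D_m(t)}.
\end{equation}

For a parameter $0<\beta\le1$ define, following \cite{Ope26},
\[
h(\zeta)=\beta\int_0^\infty\Big(1-\frac{\cosh((\zeta-\frac12)s)}{\cosh(s/2)}\Big)e^{-s}\frac{ds}{s^2},\qquad E(z)=\Gamma(z)e^{nh(z/n)}.
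\]
The function $h$ is holomorphic for $-1<\Re\zeta<2$. It satisfies $h(1-\zeta)=h(\zeta)$ and $h(0)=h(1)=0$. By Frullani's integral and Wallis' product,
\begin{equation}\label{wallis}
h'(1)=-\beta\int_0^\infty\tanh(s/2)e^{-s}\frac{ds}s=\beta\sum_{k\ge1}(-1)^k\log\frac{k+1}k=\beta\log\frac2\pi.
\end{equation}
For real $\zeta$, put $\gamma=\min(1,1+\zeta,2-\zeta)$. Then $\cosh((\zeta-\frac12)s)\le e^{(1-\gamma)s}\cosh(s/2)$, so
\begin{equation}\label{growth}
0\le\Re h(\zeta+i\tau)-h(\zeta)\le\beta D_\gamma(\tau),
\end{equation}
with equality on the right for $\zeta=0$ and $\zeta=1$. Finally, for fixed $0<\zeta<2$, Stirling's formula gives
\begin{equation}\label{stirling}
\log E(n\zeta)=n\Phi(\zeta)+n\zeta\log n+O(\log n),\qquad\Phi(\zeta)=\zeta\log\zeta-\zeta+h(\zeta).
\end{equation}

\begin{proof}[Proof of Lemma \ref{function}]
Put $a=1+\eta$, $b=1+2\eta$, $\beta=1-5\eta$ and $q=\beta b/(2-b)<1$. Constants in this proof may depend on $\eta$, but not on $d$.

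For $0<\zeta\le1$ we have $D_1\le D_\zeta$. For $1\le\zeta\le b$ the concavity of $\arctan$ gives $D_{2-\zeta}\le\frac\zeta{2-\zeta}D_\zeta$. Hence the right side of \eqref{growth} is at most $qD_\zeta(\tau)$ for $0<\zeta\le b$. Using \eqref{gamma}, and also letting $\tau\to0$, we get
\begin{equation}\label{damping}
|E(m+it)|\le E(m)e^{-(1-q)D_m(t)}\quad(0<m\le nb),\qquad\zeta\Phi''(\zeta)\ge1-q\quad(0<\zeta\le b).
\end{equation}

Define
\[
g(x)=\frac1{2\pi i}\int_{\Re z=1/2}E(z)P(z/n)y^{-z}dz,\qquad P(\zeta)=\frac{1+\eta/2-\zeta}{(a-\zeta)(\eta+\zeta)}.
\]
This function is real. Since $\beta<1$, \eqref{growth} shows that $E$ decays exponentially in the strip $-1/2\le\Re z\le nb$, so we may move the contour within it. For $0<\Re z<n$, the Fourier transform of $\Gamma(z)y^{-z}=\int_0^\infty s^{z-1}e^{-sy}ds$ is $\Gamma(n-z)y^{z-n}$. The symmetry of $h$ then gives, as tempered distributions,
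\[
\widehat g(x)=\frac1{2\pi i}\int_{\Re z=1/2}E(z)P(1-z/n)y^{-z}dz,\qquad P(1-\zeta)=\frac{\zeta+\eta/2}{(a-\zeta)(\eta+\zeta)}.
\]
Moving the contours to $\Re z=-1/2$ shows that both functions are continuous at the origin, with
\[
g(0)=P(0)<\frac1\eta,\qquad\widehat g(0)=P(1)=\frac1{2a}>\frac13.
\]

Next move the contours to $\Re z=nb$. We cross only the pole at $z=na$, and by \eqref{damping} the remaining integrals are $O(\sqrt n\,E(nb)y^{-nb})$. Let $Y=ne^{\Phi'(b)}$. For $y\ge Y$, \eqref{stirling} gives
\[
\frac{E(nb)y^{-nb}}{E(na)y^{-na}}\le\exp\Big(n\big[\Phi(b)-\Phi(a)-(b-a)\Phi'(b)\big]+O(\log n)\Big).
\]
The bracket is negative because $\Phi$ is strictly convex. So, uniformly for $y\ge Y$,
\[
g(x)=\Big(-\frac{\eta/2}{1+2\eta}+o(1)\Big)nE(na)y^{-na},\qquad\widehat g(x)=\Big(\frac{1+3\eta/2}{1+2\eta}+o(1)\Big)nE(na)y^{-na}.
\]
Thus $g$ is regular, $\widehat g>0$ for $y\ge Y$, and (2) holds with $M=2^{na}nE(na)$ and $r^2=2Y=be^{h'(b)}d$. Property (3) follows from \eqref{wallis}.

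It remains to prove that $\widehat g>0$ for $0<y\le Y$. We have $\widehat g(x)=n\int_0^1s^{na-1}K(sy)\,ds$, where
\[
K(y)=\frac1{2\pi i}\int_{\Re z=1/2}E(z)S(z/n)y^{-z}dz,\qquad S(\zeta)=\frac{\zeta+\eta/2}{\zeta+\eta}.
\]
It is enough to show that $K>0$ on $(0,Y]$ for large $d$. Suppose instead that, along a sequence of dimensions, $K(y)\le0$ at some $y=y_d\in(0,Y]$. The function $\Phi'$ increases from $-\infty$ to $\Phi'(b)$ on $(0,b]$. So we can write
\[
y=ne^{\Phi'(\zeta)}=me^{h'(\zeta)},\qquad m=n\zeta,\quad0<\zeta\le b.
\]
Passing to a subsequence, assume that $\zeta\to\zeta_0\in[0,b]$ and $m\to m_0\in[0,\infty]$.

Let first $m_0=\infty$. Integrating along $z=m+i\sqrt m\,v$ gives
\[
\frac{2\pi y^mK(y)}{\sqrt m\,E(m)}=\int_\R\frac{E(m+i\sqrt m\,v)}{E(m)}\,y^{-i\sqrt m\,v}\,S(z/n)\,dv.
\]
For fixed $v$, Stirling's and Taylor's formulas give
\[
\log\frac{E(m+i\sqrt m\,v)}{E(m)}=i\sqrt m\,v\big(\log m+h'(\zeta)\big)-\frac{v^2}2\big(1+\zeta h''(\zeta)\big)+o(1).
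\]
The linear term is $i\sqrt m\,v\log y$, and $1+\zeta h''(\zeta)=\zeta\Phi''(\zeta)\ge1-q$. The integrand therefore tends to $S(\zeta_0)>0$ times a Gaussian. By \eqref{damping} it is dominated by $e^{-c\min(v^2,|v|)}$ for some $c>0$. Hence $K(y)>0$ eventually, a contradiction.

Let now $m_0<\infty$, so that $\zeta\to0$. On the lines $\Re z=\pm1/2$ we have $nh(z/n)\to zh'(0)$. By \eqref{growth}, on these lines $|E(z)|\lesssim e^{-(1-\beta)\pi|\Im z|/2}$ uniformly in $d$. If $m_0>0$, dominated convergence gives
\[
K(y)\to\frac{S(0)}{2\pi i}\int_{\Re z=1/2}\Gamma(z)m_0^{-z}dz=\tfrac12e^{-m_0}.
\]
If $m_0=0$, moving the contour to $\Re z=-1/2$ gives $K(y)=\frac12+O(y^{1/2})\to\frac12$. Both conclusions contradict $K(y)\le0$.
\end{proof}

No other choice of functions in Lemma \ref{criterion} gives a smaller leading constant.

\begin{proposition}\label{barrier}
Let $0<c<2/\pi$. For large $d$, the hypotheses of Lemma \ref{criterion} imply $rR\ge cd$.
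\end{proposition}

\begin{proof}
For a nonzero regular $f$ put $N(f)=(\|f\|_1/\|\widehat f\|_1)^{1/d}$. We first show that, for large $d$,
\begin{equation}\label{mass}
\int_{sB}|f|\ge\tfrac12\|f\|_1\quad\Longrightarrow\quad s\ge\sqrt{cd}\,N(f).
\end{equation}
After a dilation and a multiplication by a constant, we may assume $\|f\|_1=\|\widehat f\|_1=1$. Take $\beta=1$ in the definition of $h$, and let $T(z)=\int f(x)y^{z-n}dx$. For $0<\Re z<n$, Parseval's identity gives
\[
\Psi(z):=\frac{\Gamma(n)T(z)}{(1+z/n)E(z)}=\frac{\Gamma(n)\int\widehat f(x)y^{-z}dx}{(1+z/n)\Gamma(n-z)e^{nh(z/n)}}.
\]
These formulas extend $\Psi$ continuously to the closed strip, with at most exponential growth. By \eqref{gamma} and the equality case of \eqref{growth}, the first shows that $|\Psi|\le1$ for $\Re z=n$, and the second shows the same for $\Re z=0$. By the Phragm\'en-Lindel\"of principle, $|\Psi|\le1$ in the strip.

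Fix $0<\zeta<1$ and put $m=n\zeta$. Since $D_\zeta(\tau)-D_1(\tau)\ge\frac{1-\zeta}2\log(1+\tau^2)$, we obtain
\[
|T(m+it)|\le\frac{E(m)}{E(n)}\,(2+|t|/n)\,(1+t^2/n^2)^{-(n-m)/2}.
\]
The integral of the right side over $t$ is $O(nE(m)/E(n))$. Mellin inversion in the variable $y$ and \eqref{stirling} now give
\[
\int_{|x|^2\le cd}|f|\lesssim\frac{E(m)}{E(n)}(cn)^{n-m}=\exp\Big(n\big[\Phi(\zeta)-\Phi(1)+(1-\zeta)\log c\big]+O(\log n)\Big).
\]
As $\Phi'(1)=\log(2/\pi)>\log c$, the bracket is negative for $\zeta$ near $1$. This proves \eqref{mass}.

Now let $F$ and $G$ be as in Lemma \ref{criterion}. Since $\int\widehat F>0$, at least half of the $L^1$ norm of $\widehat F$ lies in $RB$. Thus $R\ge\sqrt{cd}/N(F)$, and it suffices to show that $r\ge\sqrt{cd}\,N(F)$. This follows from \eqref{mass} if at least half of the norm of $F$ lies in $rB$. Otherwise, using $\int G\ge0$,
\[
\|F\|_1<2\int_{|x|\ge r}|G|\le\|G\|_1,\qquad\|\widehat F\|_1\ge(2\pi)^nF(0)>(2\pi)^nG(0)=\|\widehat G\|_1.
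\]
Then \eqref{mass} applies to $G$, and $r\ge\sqrt{cd}\,N(G)\ge\sqrt{cd}\,N(F)$.
\end{proof}

\section{Critical condition for sampling}

As in \cite{Beu89,MP13}, we pass to weak limits and reduce the problem to a uniqueness statement.

\begin{lemma}\label{unique}
Let $d\ge2$, and let $\Lambda\subset\R^d$ be a separated set such that every point of $\R^d$ is at distance at most $\pi/2$ from $\Lambda$. Then no real $f\in\mathcal B$ with $f(0)=\|f\|_\infty=1$ vanishes on $\Lambda$.
\end{lemma}

\begin{proof}
We use two classical facts about a real entire function $g$ of exponential type at most $1$ with $|g|\le1$ on $\R$, see \cite[Chapter 11]{Boa54}. First, $g^2+g'^2\le1$ on $\R$. Second, $|g'|$ takes the value $1$ only if $g(t)=\cos(t-t_0)$ for some $t_0$.

Suppose that $f$ exists, and consider $g(t)=f(t\omega)$ for unit vectors $\omega$. By the first fact $\arccos g$ is $1$-Lipschitz, so $f$ has no zeros with $|x|<\pi/2$. If $\frac\pi2\omega\in\Lambda$, then $\arccos g(t)=t$ on $[0,\pi/2]$, and so $g=\cos$. These directions $\omega$ span $\R^d$. Otherwise, since $\Lambda$ is discrete, a short nonzero vector orthogonal to all of them would be at distance greater than $\pi/2$ from $\Lambda$.

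Let $H$ be the Hessian of $f$ at $0$. The first fact, applied to $g$ and then to $g'$, shows that $H+I$ is positive semidefinite. Its quadratic form vanishes on the directions just found, so $H=-I$. The second fact, applied to $g'$, now gives $g=\cos$ for every $\omega$. Thus $f(x)=\cos|x|$.

The same reasoning applies to $-f(\cdot+\pi e_1)$ and $\Lambda-\pi e_1$. It shows that $\pi e_1$ is a nondegenerate minimum of $f$. This is false for $d\ge2$, because $f=-1$ on the whole sphere $|x|=\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sampling}]
We claim that there are $\kappa_0,C>0$ such that, for all large $L$,
\begin{equation}\label{sup}
\|Q\|_\infty\le C\max_X|Q|,\qquad Q\in\Pi_L,
\end{equation}
whenever $L\delta(X)\ge\epsilon$ and $L\rho(X)\le\pi/2+\kappa_0$. If not, there are degrees $L_k\to\infty$, sets $X_k$ and polynomials $Q_k\in\Pi_{L_k}$ with
\[
L_k\delta(X_k)\ge\epsilon,\qquad\limsup L_k\rho(X_k)\le\pi/2,\qquad\|Q_k\|_\infty=1,\qquad\max_{X_k}|Q_k|\to0.
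\]
After rotating, multiplying by unimodular constants and taking real parts, we may assume that $Q_k$ is real and equals $1$ at a fixed point $z$. Along a subsequence, $\widetilde Q_k$ converges locally uniformly to some $f\in\mathcal B$, and the $\epsilon$-separated sets $L_k\exp_z^{-1}(X_k)$ converge locally to an $\epsilon$-separated set $\Lambda$. Then $f(0)=\|f\|_\infty=1$, the function $f$ vanishes on $\Lambda$, and every point is within $\pi/2$ of $\Lambda$. This contradicts Lemma \ref{unique}.

Take $\kappa=\kappa_0/2$ and $\eta>0$ with $(1+\eta)(\pi/2+\kappa)\le\pi/2+\kappa_0$. Then \eqref{sup} holds for $X=\Z(L)$ in degree $\lfloor(1+\eta)L\rfloor$. This settles $p=\infty$. For $p<\infty$ and $Q\in\Pi_L$, apply it to $QW_u$. By \eqref{peak},
\[
|Q(u)|^p\le C^p\sum_j|Q(z_{Lj})|^pW_u(z_{Lj}).
\]
Integrating in $u$ gives $\|Q\|_p^p\lesssim L^{-d}\sum_j|Q(z_{Lj})|^p$. The reverse inequality holds for every array with $\delta(\Z(L))\gtrsim1/L$, by \cite{Mar07}.

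Finally, the polynomial $\cos(Ld(u,z))\in\Pi_L$ vanishes on a union of parallels whose mesh norm is $\pi/(2L)$. A maximal $\epsilon/L$-separated subset of this union has mesh norm at most $(\pi/2+\epsilon)/L$, and these subsets do not form an $L^p$-MZ array. Hence $\kappa<\epsilon$. For $d=1$ the zero set itself is $\pi/L$-separated, which gives the last assertion.
\end{proof}

\end{document}
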